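\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Div}{\mathrm{div}}

\title{Hyperbolic Entropy and Topology in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the curvature of a minimal submanifold of hyperbolic space by its hyperbolic entropy. The smallness threshold is independent of dimension and codimension, and the constant is asymptotically sharp. It follows that, over all codimensions, the infimum of the conformal volumes of closed $(n-1)$-dimensional submanifolds with non-trivial $k$-th homology is $1+\frac{k}{4n}+o(\frac1n)$ times the volume of the round sphere. We also show that the asymptotic Plateau problem has exactly one solution whenever this ratio is below a universal constant greater than one.
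\end{abstract}
\maketitle

\section{Introduction}
In \cite{Ber}, Bernstein adapted the entropy of Colding and Minicozzi \cite{CM} to $n$-dimensional submanifolds $\Sigma\subset\Hy^N$ by setting
$$
\lambda_{\Hy}[\Sigma]=\sup_{p\in\Hy^N,\,t>0}\int_\Sigma K_n(t,\dist(p,\cdot))\,d\Vol_\Sigma,
$$
where $K_n$ is the heat kernel of $\Hy^n$. Throughout, $N>n\geq2$.

This functional has a counterpart at infinity. Each $p\in\Hy^N$ identifies $\partial_\infty\Hy^N$ with the unit sphere of $T_p\Hy^N$, and so assigns a volume $\Vol(\Gamma;p)$ to a closed $(n-1)$-dimensional submanifold $\Gamma\subset\partial_\infty\Hy^N=\Sp^{N-1}$. The supremum over $p$ is the conformal volume $\lambda_c[\Gamma]$ of Li and Yau \cite{LY}; see also \cite[Section 8.2]{Gro}. We normalize it as
$$
\Lambda[\Gamma]=\frac{\lambda_c[\Gamma]}{\Vol(\Sp^{n-1})}\geq1 .
$$
Say that a smooth submanifold $\Sigma\subset \Hy^N$ \emph{spans} $\Gamma$ if it has $C^1$-regular asymptotic boundary $\Gamma$. This means that its closure in the ball model is a compact $C^1$ submanifold with boundary $\Gamma$ that is orthogonal to $\Sp^{N-1}$. By \cite[Theorem 1.5]{Ber} and the work of Zhang \cite{Zha}, which removed the restriction on $n$,
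\begin{equation}\label{EntConfEqn}
\lambda_\Hy[\Sigma]=\Lambda[\Gamma]\quad\text{whenever $\Sigma$ is minimal and spans $\Gamma$.}
\end{equation}

A basic question about such functionals is how large topology forces them to be. For the entropy of Euclidean hypersurfaces there are many sharp answers, for instance \cite{CIMW,BW,Zhu,HW}. In particular, Hershkovits and White \cite{HW} show that homology in a given degree forces a closed self-shrinker to have at least the entropy of the corresponding round cylinder. These arguments depend on codimension one. In higher codimension the corresponding questions are largely open; see \cite{CM2}, and see \cite{Wang} for shrinking two-spheres.

Our main result gives an answer for the conformal volume in every codimension.

\begin{thm}\label{TopThm}
For each $\delta>0$ there is an $\eta>0$, depending only on $\delta$, with the following property. Let $\Gamma\subset\Sp^{N-1}$ be a smooth closed $(n-1)$-dimensional submanifold and let $k\geq1$ be an integer. If
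$$
\log\Lambda[\Gamma]\leq\min\left\{\eta,\ \frac{k}{(4+\delta)(n+6)}\right\},
$$
then $\Gamma$ bounds a compact $n$-manifold built from handles of index less than $k$. In particular, with any coefficients,
$$
H_j(\Gamma)=0\quad\text{for }k\leq j\leq n-1-k.
$$
If $k=1$, then each component of $\Gamma$ is an unknotted sphere.
\end{thm}
Here an unknotted sphere is the boundary of a smoothly embedded $n$-ball in $\Sp^{N-1}$. The constant $4$ is optimal for every $k$, as thin tubes around $\Sp^k$ show.

\begin{cor}\label{SharpCor}
Fix $k\geq1$. As $n\to\infty$,
$$
\inf\left\{\Lambda[\Gamma]:\ \dim\Gamma=n-1,\ H_k(\Gamma;\mathbb Z)\neq0\right\}=1+\frac{k}{4n}+o\left(\frac1n\right),
$$
where $\Gamma$ ranges over smooth closed submanifolds of all codimensions. The same formula, with $k=1$, holds for the infimum over connected $\Gamma$ that are not unknotted spheres.
\end{cor}

Thus the gap between the round sphere and other manifolds closes at a precise rate. For some manifolds it does not close at all.

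\begin{cor}\label{ExoticCor}
There is a universal $\epsilon>0$ so that $\Lambda[\Gamma]\geq1+\epsilon$ if $\Gamma$ is an exotic sphere of dimension at least five, or if $\Gamma$ has a non-zero Stiefel--Whitney number.
\end{cor}

Our second result concerns the asymptotic Plateau problem. Bernstein \cite[Conjecture 1.6]{Ber} conjectured that minimal surfaces in $\Hy^3$ spanning the same curve of low conformal length are isotopic, and asked about higher dimensions. Yao \cite{Yao} proved such an isotopy statement for hypersurfaces. Below a smaller threshold we obtain uniqueness, in all dimensions and codimensions at once.

\begin{thm}\label{UniqueThm}
There is a universal $\epsilon>0$ so that every smooth closed $\Gamma\subset\partial_\infty\Hy^N$ with $\Lambda[\Gamma]\leq1+\epsilon$ is spanned by exactly one minimal submanifold. This submanifold is area minimizing modulo two.
\end{thm}
By Corollary \ref{SharpCor}, in high dimensions this covers boundaries that are not spheres. Both theorems rest on the following estimate for the second fundamental form $A$.

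\begin{thm}\label{CurvThm}
For each $\delta>0$ there is an $\eta>0$, depending only on $\delta$, so that if $\Sigma\subset\Hy^N$ is an $n$-dimensional minimal submanifold with $C^1$-regular asymptotic boundary and $\log\lambda_\Hy[\Sigma]\leq\eta$, then
$$
\sup_\Sigma|A|^2\leq(4+\delta)(n+6)\log\lambda_\Hy[\Sigma].
$$
\end{thm}

For fixed $n$ and $N$, Allard's theorem \cite{All} and compactness give qualitative versions of these results, with no control on the thresholds. We argue instead with the intrinsic heat kernel of $\Sigma$, which Cheng, Li and Yau \cite{CLY} compared with $K_n$. The hyperbolic entropy bounds the time integral of the relative Fisher information of the two kernels. A Cram\'er--Rao inequality, applied to a quadratic vector field built from $A$, bounds this information from below by the curvature.

Several ingredients have precedents. The entropy of a heat kernel is used to prove $\epsilon$-regularity for the Ricci flow in \cite{HN}. The passage from small curvature to topology and uniqueness goes back to Uhlenbeck \cite{Uhl}. Our existence argument follows Anderson \cite{And}, Hardt and Lin \cite{HL}, and Lin \cite{Lin}. Nguyen \cite{Ngu} used the function $\Vol(\Gamma;\cdot)$ to locate minimal submanifolds.

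\begin{rem}
Theorem \ref{TopThm} is sharp only to first order in $1/n$. The constants $\eta$ and $\epsilon$ are effective but small, so Theorem \ref{UniqueThm} does not reach the threshold of \cite{Yao}. Nor do we settle whether the round sphere minimizes the Colding--Minicozzi entropy in higher codimension.
\end{rem}

Corollary \ref{SharpCor} suggests an exact threshold in each dimension. Below, the cylinder lies in $\Real^n\subset\partial_\infty\Hy^{n+1}$.
\begin{conj}
If $n\geq3$ and $\Gamma$ is a connected closed $(n-1)$-dimensional submanifold with $\Lambda[\Gamma]<\Lambda[\Real\times\Sp^{n-2}]$, then $\Gamma$ is an unknotted sphere.
\end{conj}

\section{Properties of the heat kernel of a minimal submanifold}\label{HeatSec}
To exclude singularities in Section \ref{PlateauSec} we also need our estimate for links of minimal cones. We therefore treat the sphere and hyperbolic space together.

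For $\kappa=\pm1$, give $\Real\times\Real^N$ the inner product $\langle(v_0,v),(v_0',v')\rangle=\kappa v_0v_0'+v\cdot v'$. Let $M$ be the component of $\{\langle X,X\rangle=\kappa\}$ that contains $(1,0)$. Thus $M=\Sp^N$ or $M=\Hy^N$. In this section and the next, $\Sigma\subset M$ is an $n$-dimensional minimal submanifold of one of two kinds:
\begin{itemize}
\item $\kappa=-1$, $\Sigma$ spans some $\Gamma$, and $\lambda=\lambda_\Hy[\Sigma]$;
\item $\kappa=1$, $\Sigma$ is closed, and $\lambda=\Vol(\Sigma)/\Vol(\Sp^n)$.
\end{itemize}
The operators $\nabla$, $\Delta$ and $\Div$ are those of $\Sigma$.

\begin{lem}\label{InfinityLem}
Let $\kappa=-1$ and let $p_j\in\Sigma$ diverge. After passing to a subsequence, there are isometries $\psi_j$, with $\psi_j(p_j)$ fixed, so that $\psi_j(\Sigma)$ converges locally smoothly, with multiplicity one, to a totally geodesic $\Hy^n$. If $\Sigma'$ is minimal and also spans $\Gamma$, then $\psi_j(\Sigma')$ has the same limit. In particular, $|A|$ and $|\nabla A|$ tend to zero at infinity.
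\end{lem}
\begin{proof}
Use a half-space model with $\infty\notin\Gamma$, and let $\psi_j$ be the translation and dilation taking $p_j$ to the point at height one above the origin. Along a subsequence, $\psi_j(\Gamma)$ converges to an $(n-1)$-plane. The closures of $\Sigma$ and $\Sigma'$ are $C^1$ and vertical along $\Gamma$, so their images converge locally in $C^1$ to the vertical half-plane over that plane. Allard's theorem and elliptic regularity make the convergence smooth.
\end{proof}

Fix $p\in\Sigma$, arrange that $p=(1,0)$, and write the position vector as $X=(u,x)$. Let $V$ be the part of the ambient gradient of $u$ that is normal to $\Sigma$. Then
\begin{equation}\label{CoordEqn}
\nabla^2X=A-\kappa X g_\Sigma,\qquad \Delta X=-\kappa nX,\qquad|\nabla u|^2+|V|^2=\kappa(1-u^2)=|x|^2.
\end{equation}
Write the heat kernel of $\Hy^n$ or $\Sp^n$ as a function $\Phi(t,u)$, and use primes for derivatives in $u$. Since $V=0$ in the totally geodesic case, \eqref{CoordEqn} gives, on $\Sigma$,
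\begin{equation}\label{SuperEqn}
(\partial_t-\Delta)\Phi=\Phi''|V|^2.
\end{equation}

When $\kappa=-1$, Zhang \cite{Zha} proved that $\partial_\rho^2\log K_n-\coth(\rho)\partial_\rho\log K_n\geq0$ for all $n$. As $u=\cosh\rho$, this says
\begin{equation}\label{HypConvEqn}
\Phi''/\Phi\geq(\Phi'/\Phi)^2 .
\end{equation}
When $\kappa=1$, the classical recurrence for spherical heat kernels says that $\Phi'$ is $2\pi e^{-nt}$ times the kernel of $\Sp^{n+2}$. Hence all $u$-derivatives of $\Phi$ are positive on $[-1,1]$, and so $\Phi=\sum_j c_j(1+u)^j$ with $c_j\geq0$. The Cauchy--Schwarz inequality for this series gives $(1+u)(\Phi')^2\leq\Phi\left((1+u)\Phi''+\Phi'\right)$. Therefore
\begin{equation}\label{SphConvEqn}
0\leq\frac{\Phi'}{\Phi}\leq\left(\frac{\Phi''}{\Phi}\right)^{1/2}+\frac1{1+u}.
\end{equation}

In both cases $\Phi$ is a supersolution on $\Sigma$ and $\int_\Sigma\Phi\leq\lambda$. For $\kappa=1$ the latter holds because the integral increases to $\lambda$ as $t\to\infty$. Let $K(t,\cdot)$ be the heat kernel of the component of $\Sigma$ containing $p$, with pole at $p$. The maximum principle gives the comparison $K\leq\Phi$ of \cite{CLY}. As the curvature is bounded, $\int_\Sigma K=1$. Set
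$$
\E_t[f]=\int_\Sigma fK(t,\cdot),\qquad\|f\|_r=\E_t\left[|f|^r\right]^{1/r}.
$$
When $\kappa=-1$, $\Phi$ has Gaussian decay \cite{DM} and $\Sigma$ has exponential volume growth. Thus, in both cases,
$$
\E_t[f]=f(p)+\int_0^t\E_s[\Delta f]\,ds
$$
whenever $f$, $\nabla f$ and $\Delta f$ are bounded by a polynomial in $u$. By Lemma \ref{InfinityLem}, every function to which we apply this formula is of that kind.

Define
$$
J(t)=\E_t\left[\left|\nabla\log\frac{K}{\Phi}\right|^2+\frac{\Phi''}{\Phi}|V|^2\right].
$$

\begin{prop}\label{FisherProp}
One has
\begin{equation}\label{FisherEqn}
\int_0^\infty J(t)\,dt\leq\log\lambda .
\end{equation}
Moreover, let $W$ be a vector field on $M$, polynomial in $X$, that is tangent to the level sets of $u$. If $J(t)<\infty$, then
\begin{equation}\label{CREqn}
\E_t[\Div\,W]\leq\|W\|_2\,J(t)^{1/2}+
\begin{cases}0&\text{if }\kappa=-1,\\ \E_t\left[\frac{|W||V|}{1+u}\right]&\text{if }\kappa=1.\end{cases}
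\end{equation}
\end{prop}
\begin{proof}
Let $S=K\log(\Phi/K)$. As $K\leq\Phi$, we have $0\leq S\leq\Phi$. By \eqref{SuperEqn},
$$
(\partial_t-\Delta)S=K\left(\left|\nabla\log\frac K\Phi\right|^2+\frac{\Phi''}{\Phi}|V|^2\right).
$$
Let $\chi_R=\chi(u/R)$, where $0\leq \chi\leq1$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. By \eqref{CoordEqn}, $\nabla\chi_R$ and $\Delta\chi_R$ are bounded independently of $R\geq1$, and they vanish where $u<R$. Multiply the equation by $\chi_R$, integrate over $[s,t]\times\Sigma$ and let $R\to\infty$. Using $S\geq0$ at time $s$ and then Jensen's inequality,
$$
\int_s^tJ\leq\E_t\left[\log\frac\Phi K\right]\leq\log\int_\Sigma\Phi\leq\log\lambda.
$$
This proves \eqref{FisherEqn}.

The hypothesis on $W$ says that $\langle W,\nabla u\rangle=-\langle W,V\rangle$. Since $\Sigma$ is minimal, integration by parts, with the same cutoffs, gives
$$
\E_t[\Div\,W]=-\int_\Sigma\langle W,\nabla K\rangle=\E_t\left[-\left\langle W^\top,\nabla\log\frac K\Phi\right\rangle+\frac{\Phi'}{\Phi}\langle W^\perp,V\rangle\right].
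$$
Now apply \eqref{HypConvEqn} or \eqref{SphConvEqn}, and then the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{CurvThm}}\label{CurvSec}
Let $a=\max_\Sigma|A|$. Fix $L\geq1$ and consider times $t$ with
\begin{equation}\label{TimeEqn}
nt\leq L,\qquad a^2t\leq1 .
\end{equation}
In this section $C$ denotes a constant that depends only on $L$, and never on $n$ or $N$. Tensors carry the Hilbert--Schmidt norm. We use repeatedly that, if no factor of a tensor product is contracted with itself, then the norm of the contraction is at most the product of the norms.

For $e\in\Real^N$ let $x_e=e\cdot x$. Let $e^\top=\nabla x_e$ and $e^\perp$ be the projections of $(0,e)$ to the tangent and normal spaces of $\Sigma$ in $M$, and set $\Pi(e,e')=\langle e^\perp,e'^\perp\rangle$. Then
\begin{equation}\label{GradEqn}
\langle\nabla x_e,\nabla x_{e'}\rangle=e\cdot e'-\kappa x_ex_{e'}-\Pi(e,e').
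\end{equation}
Let $w=u$ if $\kappa=-1$ and $w=1$ if $\kappa=1$. The maps $e\mapsto e^\top$, $e\mapsto e^\perp$ and $e\mapsto x_e$ have operator norm at most $w$. Since $\Delta w^6\leq6(n+5)w^6$, we have $\|w\|_6\leq C$.

Let $A_\nu$ be the shape operator in the direction $\nu$ and let $v_l$ be an orthonormal tangent frame. By \eqref{CoordEqn}, the Codazzi equation and minimality,
\begin{equation}\label{FrameEqn}
\begin{aligned}
\nabla_ve^\top&=-\kappa x_ev+A_{e^\perp}v,&\Delta e^\top&=-\kappa e^\top-\textstyle\sum_lA_{A(v_l,e^\top)}v_l,\\
\nabla_ve^\perp&=-A(v,e^\top),&\Delta e^\perp&=-\textstyle\sum_lA(v_l,A_{e^\perp}v_l).
\end{aligned}
\end{equation}
Here $\nabla$ and $\Delta$ act through the connections of the tangent and normal bundles.

Split $x=y+z$, with $y\in T_p\Sigma$ and $z$ normal to $\Sigma$ at $p$. Let $e_1,\dots,e_n$ be an orthonormal basis of $T_p\Sigma$, and put
$$
Q=A(p),\quad Q_{ij}=Q(e_i,e_j)\in\Real^N,\quad Qy=(Q(y,e_i))_{i=1}^n,\quad Y=(e_i^\perp)_{i=1}^n .
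$$
Observe that
\begin{equation}\label{QPiEqn}
\Big|\sum_{i,j}\Pi(e_i,e_j)Q_{ij}\Big|\leq a|Y|^2.
\end{equation}

\begin{lem}\label{MomentLem}
For any $p\in\Sigma$ and any $t$ as in \eqref{TimeEqn},
$$
\|Qy\|_4+\|Y\|_4\leq Ca\sqrt t,\qquad\|z\|_4\leq Cat .
$$
\end{lem}
\begin{proof}
Let $\mu=n+a^2$. Suppose that a section $f$ vanishes at $p$ and satisfies $|\Delta f|\leq\mu|f|$ and $|\nabla f|^2\leq\mu|f|^2+b^2$ for some function $b$. Then
$$
\Delta|f|^4\leq4|f|^3|\Delta f|+12|f|^2|\nabla f|^2\leq16\mu|f|^4+12|f|^2b^2 .
$$
Hence $\frac{d}{dt}\|f\|_4^2\leq8\mu\|f\|_4^2+6\|b\|_4^2$. As $\mu t\leq L+1$, it follows that
$$
\|f\|_4\leq C\sqrt t\,\sup_{(0,t]}\|b\|_4 .
$$
By \eqref{CoordEqn} and \eqref{FrameEqn}, this applies with $b=wa$ to $f=Qy$, to $f=Y$ and to $f=(\sqrt n\,z,\nabla z)$. For the last of these, note that $|\nabla^2z|^2\leq n|z|^2+w^2a^2$ because $A$ is trace free. In particular $\|\nabla z\|_4\leq Ca\sqrt t$. Finally, take $f=z$ and $b=|\nabla z|$.
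\end{proof}

For the rest of the section, assume $a>0$ and choose $p$ so that $|Q|=a$. Define
$$
W=Q(y,y)-\sum_i\big(z\cdot Q(y,e_i)\big)e_i\in\Real^N .
$$
Since $x\cdot W=0$, this is a vector field on $M$ that is tangent to the level sets of $u$. Also,
\begin{equation}\label{WNormEqn}
|W|^2\leq|Q(y,y)|^2+|z|^2|Qy|^2\leq|x|^2|Qy|^2 .
\end{equation}
We estimate the two sides of \eqref{CREqn} in terms of
$$
\alpha(t)=\int_0^te^{-\kappa n(t-s)+\kappa(n-2)s}\,ds,\qquad
\beta(t)=\int_0^t\!\!\int_0^se^{-\kappa(4n+12)(t-s)-\kappa(2n+2)r}\,dr\,ds .
$$
Under \eqref{TimeEqn}, $\alpha\geq t/C$ and $\beta\geq t^2/C$.

\begin{lem}\label{DivLem}
For $t$ as in \eqref{TimeEqn}, $\E_t[\Div\,W]\geq2a^2\alpha(t)(1-Ca\sqrt t)$.
\end{lem}
\begin{proof}
Simons' identity \cite{Sim} gives $|\Delta A-\kappa nA|\leq C|A|^3$, and so
$$
\tfrac12\Delta|A|^2\geq|\nabla A|^2-(n+Ca^2)a^2 .
$$
Since $\E_t[|A|^2]\leq a^2=|A|^2(p)$, this implies $\int_0^t\|\nabla A\|_2^2\leq Ca^2$. Therefore
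\begin{equation}\label{GradAEqn}
\int_0^t\|\nabla A\|_2\leq Ca\sqrt t .
\end{equation}

Regard $B(e,e',e'')=\langle A(e^\top,e'^\top),e''^\perp\rangle$ as a function on $\Sigma$ with values in $(\Real^N)^{\otimes3}$. We expand $\Delta B$ using the product rule and \eqref{FrameEqn}. The term with $\Delta A$ contributes $\kappa nB$, and the terms with $\Delta e^\top$ and $\Delta e'^\top$ each contribute $-\kappa B$, up to terms cubic in $A$. The other terms that are linear in $A$ contain $\sum_l(\nabla_{v_l}A)(v_l,\cdot)$ or $\sum_lA(v_l,v_l)$, and so vanish. Each remaining term is a contraction of $A\otimes\nabla A$, $A\otimes A\otimes A$ or $A\otimes A$ in which no factor is contracted with itself. Hence
\begin{equation}\label{BEqn}
|\Delta B-\kappa(n-2)B|\leq Cw^3\left(a|\nabla A|+a^3+a^2\right).
\end{equation}
Let
$$
F_0=\sum_{i,j}\big(B(e_j,e_i,Q_{ij})+B(e_j,Q_{ij},e_i)\big).
$$
This is the pairing of $B$ with a constant tensor of norm at most $2a$, and $F_0(p)=a^2$. Note that $a^2t+at\leq Ca\sqrt t$. Thus \eqref{GradAEqn} and \eqref{BEqn} give
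\begin{equation}\label{F0Eqn}
\left|\E_t[F_0]-a^2e^{\kappa(n-2)t}\right|\leq Ca^3\sqrt t .
\end{equation}

Next, let $F_1=-\sum_{i,j}y_j\Pi(e_i,Q_{ij})$. By \eqref{FrameEqn},
$$
\nabla_v\Pi(e,e')=-\langle A(v,e^\top),e'^\perp\rangle-\langle A(v,e'^\top),e^\perp\rangle,\qquad|\Delta\Pi|\leq4w^2a^2 .
$$
As $\nabla y_j=e_j^\top$ and $\Delta y_j=-\kappa ny_j$, it follows that
$$
|\Delta F_1+\kappa nF_1-2F_0|\leq4w^2a^2|Qy| .
$$
Since $F_1(p)=0$, Lemma \ref{MomentLem} and \eqref{F0Eqn} imply
$$
\left|\E_t[F_1]-2a^2\alpha(t)\right|\leq Ca^3t^{3/2}.
$$

Finally, view $W$ as a quadratic map of $\Real^N$. Its differential is trace free because $Q$ is, and $x\cdot DW(x)x=2x\cdot W=0$. Hence, by \eqref{GradEqn},
$$
\Div\,W=\sum_{l,m=1}^N\partial_mW_l\,\langle\nabla x_l,\nabla x_m\rangle=-\sum_{l,m=1}^N\partial_mW_l\,\Pi_{lm}=F_1+z\cdot\sum_{i,j}\Pi(e_i,e_j)Q_{ij}.
$$
By \eqref{QPiEqn} and Lemma \ref{MomentLem}, the mean of the last term has absolute value at most $Ca^4t^2$. The result follows.
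\end{proof}

\begin{lem}\label{NormLem}
For $t$ as in \eqref{TimeEqn}, $\|W\|_2^2\leq16a^2\beta(t)(1+Ca^2t)$.
\end{lem}
\begin{proof}
By \eqref{CoordEqn}, \eqref{GradEqn} and $\Pi\geq0$, we have $\Delta|Qy|^2\leq-\kappa(2n+2)|Qy|^2+2a^2$. Thus
\begin{equation}\label{QyEqn}
\|Qy\|_2^2\leq2a^2\int_0^te^{-\kappa(2n+2)r}\,dr .
\end{equation}
In the same way, $q=Q(y,y)$ satisfies
$$
\Delta q=-\kappa(2n+2)q-2\sum_{i,j}\Pi(e_i,e_j)Q_{ij},\qquad|\nabla q|^2\leq4|Qy|^2-4\kappa|q|^2 .
$$
Using \eqref{QPiEqn} and $4a|q||Y|^2\leq2a^2|q|^2+2|Y|^4$, we obtain
$$
\Delta|q|^2\leq\left(-\kappa(4n+12)+2a^2\right)|q|^2+8|Qy|^2+2|Y|^4 .
$$
By \eqref{QyEqn} and Lemma \ref{MomentLem}, $\|q\|_2^2\leq e^{2a^2t}(16a^2\beta(t)+Ca^4t^3)$. The same lemma gives $\E_t[|z|^2|Qy|^2]\leq Ca^4t^3$. Now use \eqref{WNormEqn}.
\end{proof}

\begin{prop}\label{LowerProp}
For $t$ as in \eqref{TimeEqn},
$$
J(t)\geq\frac{a^2}{2}e^{-(2n+12)t}\left(1-Ca\sqrt t\right).
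$$
\end{prop}
\begin{proof}
We first bound the extra term in \eqref{CREqn} when $\kappa=1$. In this case Simons' gap theorem \cite{Sim} says that $a>0$ implies $a^2\geq n/2$. By \eqref{CoordEqn}, $\E_t[1-u]\leq nt$ and $\Delta(1-u)^2\leq(2n+4)(1-u)$, so $\|1-u\|_2^2\leq2n^2t^2$. Using \eqref{WNormEqn}, $|V|\leq|x|$ and \eqref{QyEqn},
$$
\E_t\left[\frac{|W||V|}{1+u}\right]\leq\E_t\left[(1-u)|Qy|\right]\leq2nat^{3/2}\leq4a^3t^{3/2}.
$$
Hence, for either sign of $\kappa$, \eqref{CREqn} and Lemmas \ref{DivLem} and \ref{NormLem} give
$$
J(t)\geq\frac{a^2\alpha(t)^2}{4\beta(t)}\left(1-Ca\sqrt t\right).
$$
If $\kappa=1$, then $\alpha\geq te^{-nt}$ and $\beta\leq t^2/2$. If $\kappa=-1$, then
$$
\alpha\geq\frac{\sinh(nt)}{n},\qquad\beta\leq e^{12t}\,\frac{(e^{2nt}-1)^2}{8n^2}=e^{(2n+12)t}\,\frac{\sinh^2(nt)}{2n^2}.
$$
In both cases $\alpha^2/\beta\geq2e^{-(2n+12)t}$.
\end{proof}

\begin{cor}\label{RoughCor}
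There are universal constants $\epsilon_0\in(0,\frac1{10})$ and $C_0$ so that, if $\log\lambda<\epsilon_0$, then $|A|^2\leq C_0n\log\lambda$ on $\Sigma$. If in addition $\kappa=1$, then $A=0$.
\end{cor}
\begin{proof}
We may assume $a>0$. Take $L=1$, and choose $c\in(0,\frac12]$ so that $C\sqrt c\leq\frac12$ for the constant of Proposition \ref{LowerProp}. For $t\leq\min\{1/n,c/a^2\}$ we then have $J(t)\geq e^{-8}a^2/4$. By \eqref{FisherEqn},
$$
\min\{a^2/n,\,c\}\leq4e^8\log\lambda .
$$
Put $C_0=4e^8$ and $\epsilon_0=c/C_0$. Then $a^2\leq C_0n\log\lambda<n/2$. When $\kappa=1$ this contradicts Simons' gap theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CurvThm}]
Choose $L$ so that $(1-e^{-2L})^2\geq4/(4+\delta)$, and let $C$ be the corresponding constant of Proposition \ref{LowerProp}. Choose $\eta<\epsilon_0$ so that $C_0L\eta\leq1$ and $C\sqrt{C_0L\eta}\leq e^{-2L}$. By Corollary \ref{RoughCor}, $a^2t\leq C_0L\eta$ for all $t\leq L/n$. Hence, by \eqref{FisherEqn} and Proposition \ref{LowerProp},
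$$
\log\lambda_\Hy[\Sigma]\geq\frac{a^2}{2}(1-e^{-2L})\int_0^{L/n}e^{-(2n+12)t}\,dt\geq\frac{(1-e^{-2L})^2a^2}{4(n+6)}.
$$
This completes the proof.
\end{proof}

\section{Minimal submanifolds with boundary of low conformal volume}\label{PlateauSec}
We first produce a smooth minimal submanifold to which Theorem \ref{CurvThm} applies.

\begin{prop}\label{ExistProp}
If $\Gamma$ is smooth and closed and $\log\Lambda[\Gamma]<\epsilon_0$, then $\Gamma$ is spanned by a minimal submanifold that is area minimizing modulo two.
\end{prop}
\begin{proof}
Fix $o\in\Hy^N$ and let $\Gamma_R\subset\partial B_R(o)$ be the slice of the geodesic cone over $\Gamma$. Let $T_R$ be a flat chain modulo two of least mass with boundary $\Gamma_R$. Flowing $T_R$ along a vector field $Z$ and adding the region swept out by $\Gamma_R$ gives a competitor. Thus
$$
\int\Div_{T_R}Z\,d\|T_R\|\leq\int_{\Gamma_R}|Z| .
$$
Given $p\in\Hy^N$ and $r>0$, let $\rho=\dist(p,\cdot)$. Let $Z$ be the ambient gradient of $\cosh\rho$, divided by $\sinh^n(\max\{\rho,r\})$. Its divergence along any $n$-plane is at least $n/\sinh^nr$ in $B_r(p)$ and is non-negative outside. After smoothing $Z$, we get
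$$
\frac{n\|T_R\|(B_r(p))}{\sinh^nr}\leq\int_{\Gamma_R}\sinh^{1-n}\rho .
$$
The right side tends to $\Vol(\Gamma;p)$ as $R\to\infty$. Hence a subsequence converges to a minimizing cycle $T$ with
\begin{equation}\label{MassEqn}
n\|T\|(B_r(p))\leq\lambda_c[\Gamma]\sinh^nr\quad\text{for all $p$ and $r$.}
\end{equation}
In particular, the density of $T$ is everywhere at most $\Lambda[\Gamma]<3/2$.

Suppose $T$ has a singular point. By Allard's theorem and Federer's dimension reduction \cite{Fed}, there is then a non-planar Euclidean minimal cone, of some dimension $m\leq n$, with smooth link and density at most $\Lambda[\Gamma]$. If $m\leq2$, such a cone is a union of at least three rays or two planes, and has density at least $3/2$. If $m\geq3$, its link is totally geodesic by Corollary \ref{RoughCor}, and connected by the density bound. Both cases are impossible, so $T$ is a smooth minimal submanifold $\Sigma$. It remains to show that $\Sigma$ is non-empty and spans $\Gamma$.

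Use the half-space model $\{(\xi,h):\xi\in\Real^{N-1},\,h>0\}$ with $\infty\notin\Gamma$. Let $r_0$ be less than both the height of $o$ and the normal injectivity radius of $\Gamma$. By the convex hull property, $T_R$ avoids every open half-ball of radius $r_0$ whose center is a boundary point at distance at least $r_0$ from $\Gamma$. Therefore
\begin{equation}\label{HullEqn}
\dist(\xi,\Gamma)\leq h^2/r_0\quad\text{on }\mathrm{spt}\,T_R\cap\{h<r_0\}.
\end{equation}
Let $\pi$ be the Euclidean nearest point projection from this region to $\Gamma\times(0,r_0)$. For large $R$, $\pi(\Gamma_R)$ is a graph over $\Gamma$ of small height. By the constancy theorem, the image of $T_R$ is the part of $\Gamma\times(0,r_0)$ above this graph. Thus $T_R$ meets any given fiber of $\pi$ for large $R$, and so $\Sigma$ meets every fiber.

Now dilate $\Sigma$ by factors tending to infinity about points of $\Gamma$. By \eqref{MassEqn} and \eqref{HullEqn}, any subsequential limit is a non-zero minimizing cycle supported in a vertical half-plane. It is therefore that half-plane with multiplicity one, and the convergence is smooth by Allard's theorem. Hence, for small $h_0$, $\Sigma\cap\{h<h_0\}$ is a normal graph over $\Gamma\times(0,h_0)$, of size $O(h^2)$, whose gradient tends to zero as $h\to0$. That is, $\Sigma$ spans $\Gamma$.
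\end{proof}

\begin{proof}[Proof of Theorem \ref{TopThm}]
Take $\eta<\epsilon_0$ from Theorem \ref{CurvThm} and $\Sigma$ from Proposition \ref{ExistProp}. By \eqref{EntConfEqn} and Theorem \ref{CurvThm}, $|A|^2\leq k$.

By Sard's theorem, there is an $o\in\Hy^N\setminus\Sigma$ so that $f=-\langle X,o\rangle=\cosh\rho$ is a Morse function on $\Sigma$. Here $\rho=\dist(o,\cdot)$. At a critical point, \eqref{CoordEqn} gives
$$
\nabla^2f=\cosh(\rho)g_\Sigma-\sinh(\rho)\langle A,\nu\rangle
$$
for a unit normal $\nu$. If the index were at least $k$, then $A_\nu$ would have $k$ eigenvalues greater than $1$, contradicting $|A|^2\leq k$. So all indices are less than $k$.

As $\Sigma$ spans $\Gamma$, for large $R$ all critical points lie in the interior of $\Omega=\Sigma\cap\bar B_R(o)$. Moreover, the radial projection of $\partial\Omega$ to $\Sp^{N-1}$ is $C^1$ close, and hence isotopic, to $\Gamma$. Thus $\Omega$ is the required manifold. Its handles give $H_j(\Omega)=0$ for $j\geq k$, and the dual handles give $H_j(\Omega,\partial\Omega)=0$ for $j\leq n-k$. The claim about $H_j(\Gamma)$ follows from the exact sequence of the pair.

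If $k=1$, each component of $\Sigma$ contains exactly one critical point, a non-degenerate minimum. Radial projection embeds a neighborhood of this point in $\Sp^{N-1}$, so the low level sets of $f$ project to unknotted spheres. The projections of the higher level sets form an isotopy from these to the corresponding component of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{SharpCor} and \ref{ExoticCor}]
For fixed $k$ and $\delta$, and large $n$, the minimum in Theorem \ref{TopThm} is its second entry and $k\leq n-1-k$. This gives the lower bounds in Corollary \ref{SharpCor}. The upper bounds follow from Lemma \ref{TubeLem}.

For Corollary \ref{ExoticCor}, take $\delta=1$ and $k=\lfloor n/2\rfloor$, and suppose that $\log\Lambda[\Gamma]\leq\min\{\eta,\frac1{45}\}$. Then Theorem \ref{TopThm} applies. So $\Gamma$ is a boundary and its Stiefel--Whitney numbers vanish. Suppose also that $\Gamma$ is a homotopy sphere and $n\geq6$. The dual handles of $\Omega$ have index at least $n-k+1\geq3$. Hence $\Omega$ is simply connected and $H_j(\Omega)=0$ for $0<j\leq n-k$. Since also $H_j(\Omega)=0$ for $j\geq k$, $\Omega$ is contractible. By the $h$-cobordism theorem it is a ball, so $\Gamma$ is not exotic.
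\end{proof}

We turn to uniqueness. For $p\in\Hy^N$, let $\sigma_p$ be the volume measure of $\Gamma$ in the unit sphere of $T_p\Hy^N$, divided by $\Vol(\Sp^{n-1})$. Its mass satisfies $|\sigma_p|\leq\Lambda[\Gamma]$. If $\Sigma$ spans $\Gamma$, $\Phi$ is centered at $p$, and $F$ is continuous on the closed ball, then
\begin{equation}\label{LimitEqn}
\lim_{t\to\infty}\int_\Sigma F\,\Phi=\int_\Gamma F\,d\sigma_p .
\end{equation}
For $F=1$ this is \cite[Proposition 4.2]{Ber}. The co-area argument given there applies to every such $F$, because the normalized volume measures of the slices $\Sigma\cap\partial B_r(p)$ converge weakly to $\sigma_p$. Taking $F=1$ and using $\Phi\geq K$, we see that
\begin{equation}\label{VisualEqn}
|\sigma_p|\geq1\quad\text{if $p$ lies on a minimal submanifold spanning $\Gamma$.}
\end{equation}

\begin{lem}\label{BarrierLem}
There is a universal $\epsilon>0$ with the following property. Suppose that $\Sigma$ is minimal and spans $\Gamma$, and that $\Lambda[\Gamma]\leq1+\epsilon$. If a geodesic of length $r=n^{-1/2}$ leaves $p\in\Sigma$ orthogonally and ends at $q$, then $|\sigma_q|<1$.
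\end{lem}
\begin{proof}
Use the notation of Sections \ref{HeatSec} and \ref{CurvSec}, based at $p$. Let $\nu$ be the initial direction of the geodesic and let $\zeta=x_\nu/u$. This function extends continuously to the sphere at infinity, where $\zeta(\theta)=\nu\cdot\theta$. By \eqref{CoordEqn} and \eqref{GradEqn},
$$
|\nabla\zeta|\leq u^{-1},\qquad|\Delta\zeta|=2u^{-1}|\langle\nabla u,\nabla\zeta\rangle|\leq2u^{-1}.
$$
Hence $F=1-e^{-n\zeta^2}$ satisfies $F\leq n|z|^2$ and $|\Delta F|\leq4nu^{-1/2}$. Also,
$$
\Delta u^{-1/2}\leq-\left(\frac n2-\frac34\right)u^{-1/2}\leq-\frac n8u^{-1/2},
$$
so $\E_t[u^{-1/2}]\leq e^{-nt/8}$.

Fix $L\geq1$. For small $\epsilon$, \eqref{EntConfEqn} and Corollary \ref{RoughCor} give $a^2\leq C_0n\epsilon\leq n/L$. So Lemma \ref{MomentLem} applies at time $L/n$, and for all later times
$$
\E_t[F]\leq C(L)\epsilon+32e^{-L/8}.
$$
Since $\Phi-K$ is non-negative with integral at most $\epsilon$, \eqref{LimitEqn} yields
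$$
\int_\Gamma F\,d\sigma_p\leq(C(L)+1)\epsilon+32e^{-L/8}.
$$
Let $U=\{\theta\in\Gamma:|\zeta(\theta)|>r/10\}$. As $F\geq1-e^{-1/100}$ on $U$, we can make $\sigma_p(U)$ as small as we wish by choosing first $L$ and then $\epsilon$. These choices are independent of $n$ and $N$.

At the point at distance $s$ from $p$ in the direction $\nu$, the measure $\sigma$ is $P_s\sigma_p$, where $P_s=(\cosh s-\zeta\sinh s)^{1-n}$. On $\Gamma\setminus U$,
$$
P_r^{-1}\geq\left(1+\frac1{2n}\right)^{n-1}\left(1-\frac1{10n}\right)^{n-1}\geq\frac54\cdot\frac9{10}=\frac98 .
$$
Moreover, since $1-\zeta^2\leq(\cosh r-\zeta\sinh r)^2$,
\begin{align*}
\cosh2r-\zeta\sinh2r&=(\cosh r-\zeta\sinh r)^2+(1-\zeta^2)\sinh^2r\\
&\leq\cosh^2r\,(\cosh r-\zeta\sinh r)^2 .
\end{align*}
As $\cosh^{2n-2}r\leq e$, this gives $P_r^2\leq eP_{2r}$, and so $\int P_r^2\,d\sigma_p\leq e(1+\epsilon)$. Therefore
$$
|\sigma_q|=\int_\Gamma P_r\,d\sigma_p\leq\frac89(1+\epsilon)+\big(e(1+\epsilon)\sigma_p(U)\big)^{1/2},
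$$
which is less than one for suitable $L$ and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UniqueThm}]
Existence follows from Proposition \ref{ExistProp}. Let $\Sigma_1$ and $\Sigma_2$ be minimal and span $\Gamma$. Take $\epsilon$ so small that Lemma \ref{BarrierLem} holds and that Corollary \ref{RoughCor} gives $|A|^2\leq n/4$ on both submanifolds.

Let $\mathcal P$ be the closed set of pairs $(q,p)\in\Sigma_1\times\Sigma_2$ so that $\dist(p,q)\leq n^{-1/2}$ and $p$ is a critical point of $-\langle q,\cdot\rangle$ on $\Sigma_2$. Let $D$ be the supremum of $\dist(p,q)$ over $\mathcal P$. We claim that $D=0$.

Suppose not. By Lemma \ref{InfinityLem}, the distance tends to zero along any divergent sequence in $\mathcal P$. So $D$ is attained at some $(q,p)$. By \eqref{VisualEqn} and Lemma \ref{BarrierLem}, $D<n^{-1/2}$. Let $\nu$ be the direction from $p$ to $q$, and write $c=\cosh D$ and $s=\sinh D$. The Hessian of $-\langle q,\cdot\rangle$ on $\Sigma_2$ at $p$ is $c-sA_\nu$. The eigenvalues $\mu_i$ of $\frac scA_\nu$ satisfy
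$$
\sum_i\mu_i=0,\qquad\sum_i\mu_i^2\leq\frac{ns^2}{4c^2}\leq\frac14,
$$
so this Hessian is positive definite. By the implicit function theorem, each $q'\in\Sigma_1$ near $q$ belongs to a pair $(q',p(q'))\in\mathcal P$, with $p(q')$ depending smoothly on $q'$. Thus $f(q')=-\langle q',p(q')\rangle$ has a local maximum at $q$.

The tangent spaces $T_q\Sigma_1$ and $T_p\Sigma_2$ both lie in the Euclidean space $q^\perp$. Let $O$ be the orthogonal projection from the first to the second. By \eqref{CoordEqn}, the chain rule, and the inequality $(1-\mu)^{-1}\leq1+\mu+2\mu^2$ for $|\mu|\leq\frac12$,
$$
\Delta_{\Sigma_1}f(q)=nc-\mathrm{tr}\left(O^*(c-sA_\nu)^{-1}O\right)\geq nc-\frac1c\Big(n+2\sum_i\mu_i^2\Big)\geq\frac{ns^2}{2c}>0 .
$$
This contradiction proves the claim.

Taking $p$ to be a nearest point, we conclude that every point of $\Sigma_1$ within distance $n^{-1/2}$ of $\Sigma_2$ lies in $\Sigma_2$. So $\Sigma_1\cap\Sigma_2$ is open and closed in $\Sigma_1$. Every component of $\Sigma_1$ is non-compact, and hence contains such a point by Lemma \ref{InfinityLem}. Thus $\Sigma_1\subset\Sigma_2$, and equality follows by symmetry.
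\end{proof}

\appendix
\section{The conformal volume of thin tubes}
Here we compute the examples that show Theorem \ref{TopThm} is asymptotically sharp. Let $d=n-1>k$ and $l=d-k$. For $0<b<\frac12$, let $\Gamma_b\subset\Real^n\subset\partial_\infty\Hy^{n+1}$ be the set of points at distance $b$ from a round unit $k$-sphere. It is diffeomorphic to $\Sp^k\times\Sp^l$.

\begin{lem}\label{TubeLem}
For fixed $k\geq1$, as $n\to\infty$,
$$
\limsup_{b\to0}\Lambda[\Gamma_b]\leq\Lambda[\Real^k\times\Sp^l]\leq1+\frac k{4n}+O(n^{-3/2}).
$$
\end{lem}
\begin{proof}
In the half-space model,
$$
\Vol(\Gamma;(\xi,h))=\int_\Gamma\left(\frac{2h}{h^2+|\xi-\xi'|^2}\right)^dd\Vol(\xi').
$$
Take $b_j\to0$ and arbitrary points $(\xi_j,h_j)$, and move these points to $(0,1)$ by translations and dilations. The rescaled tubes have volume at most $C(n)R^d$ in balls of radius $R$, so the tails of the integrals are uniformly small. Along a subsequence, their volume measures converge to zero, to a hyperplane, or to a round cylinder $\Real^k\times\Sp^l$ of some radius. This gives the first inequality.

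For the second, by translation invariance we may take $\xi\in\Real^{l+1}$. Put
$$
G=h^2+|\xi|^2+1,\qquad\gamma=\frac{2|\xi|}{G},\qquad s=\sqrt{1-\gamma^2},\qquad\tau=\frac1s\left(1-\frac2G\right).
$$
Then $(2h/G)^2=s^2(1-\tau^2)$. Integrating over $\Real^k$ shows that the volume is a constant multiple of $h^dG^{k/2-d}\int_{\Sp^l}(1-\gamma\theta_1)^{k/2-d}$. The M\"obius substitution $\theta_1\mapsto(\gamma-\theta_1)/(1-\gamma\theta_1)$ turns this integral into $s^{-d}\,\Vol(\Sp^l)I(\gamma)$, where $I(\gamma)$ is the average of $(1-\gamma\theta_1)^{k/2}$ over $\Sp^l$. Hence
$$
\frac{\Vol(\Real^k\times\Sp^l;(\xi,h))}{\Vol(\Sp^d)}=(1-\tau^2)^{d/2}(1-s\tau)^{-k/2}\,\frac{I(\gamma)}{I(1)} .
$$
The constant is fixed by taking $|\xi|=1$ and $h\to0$, when the left side tends to $1$.

The average of $\theta_1^2$ is $1/(l+1)$ and that of $|\theta_1|^3$ is $O(n^{-3/2})$. So Taylor's theorem gives, uniformly in $\gamma$,
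$$
\frac{I(\gamma)}{I(1)}=1-\frac{k(k-2)s^2}{8n}+O(n^{-3/2}).
$$
If $|\tau|>\frac12$, the product of the other two factors is at most $2^{k/2}(3/4)^{l/2}$, which tends to zero. If $|\tau|\leq\frac12$, its logarithm is at most
$$
\frac{ks\tau}{2}-\frac{l\tau^2}{2}\leq\frac{k^2s^2}{8l}.
$$
Since $k^2-k(k-2)=2k$ and $s\leq1$, the result follows.
\end{proof}

\end{document}
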